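# Prescribing the modulational instability gains of the Ivancevic option pricing model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which modulational instability gains can occur in the Ivancevic option pricing model with time-periodic coefficients. For any given volatility profile, every nonnegative square-summable sequence is the sequence of peak gains of the instability bands for some square-integrable Landau coefficient, and no other sequence occurs. No smallness is assumed. In particular, any chosen set of parametric resonances can be opened while all the others stay exactly closed. The main step is a bound on the modulation in terms of its mean and its gains at real wave numbers.

## I. Introduction

The Ivancevic option pricing model (IOPM) is a nonlinear Schrödinger (NLS) alternative to the Black–Scholes equation [1]. It has been studied by series methods [2], by modulational instability (MI) analysis [3] and by the variational approach [4]. In [4], Gaafele allowed the volatility and the Landau coefficient to depend on time. For a weak sinusoidal modulation he obtained a Mathieu equation and approximated its first two instability regions.

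The same linear problem appears in optical fibers and Bose–Einstein condensates. Gains have been calculated for piecewise constant profiles [5–7], sinusoidal profiles [8,9] and periodic kicks [10]. The resonant wave numbers are known for a weak modulation of any shape [10], and individual sidebands have been enhanced or suppressed by tuning a sinusoidal profile [9]. These works start from a profile and calculate its gains. We ask which gains are possible at all.

The closest mathematical results are the theorem of Marchenko and Ostrovskii for Hill's equation [11], its versions for the Zakharov–Shabat (ZS) system [12–14], and the inverse theory of quadratic pencils [15]. The ZS and pencil results use two free real functions and spectral data on the whole real axis. The MI problem has one free function, and its spectral parameter is a squared wave number, so only half of the data describe actual perturbations. The estimates of [13,14] do not apply to half of the data, and the potentials constructed in [12,13] need not come from an NLS equation. To our knowledge the one-sided problem has not been solved before.

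We solve its existence part by proving a one-sided estimate and then applying Smale's degree theory [16]. We borrow the comb map from [11], the averaging of the Riccati equation from Johnson and Moser [17] and Kotani [18], and the use of signed gaps for even potentials from Garnett and Trubowitz [19]. A related phenomenon is the theorem of Bourgain and Kozma [20] that, for continuous unimodular functions, half of the Fourier coefficients determine Sobolev regularity.

Section II describes the model. Section III derives the stability equation and states the theorem. Section IV bounds the modulation by its gains, Section V proves that the gains can be prescribed, and Section VI concludes.

## II. The Model

The option price wave function $\psi(s,t)$ depends on the asset price $s$ and the time $t$, and satisfies

$$
i\psi_t+\tfrac12\sigma(t)^2\psi_{ss}+\beta(t)|\psi|^2\psi=0. \tag{1}
$$

The volatility $\sigma$ is positive, continuous and $T$-periodic. The Landau coefficient, or adaptive market potential, $\beta$ is real, $T$-periodic and square integrable over a period. We study the continuous wave

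$$
\psi_c=\psi_0\exp\Big(i\psi_0^2\int_0^t\beta\,dt'\Big),\qquad \psi_0>0 .
$$

A nonzero carrier wave number $k_0$ is removed by the substitution $s\mapsto s-k_0\int_0^t\sigma^2dt'$ and a change of phase, so it does not affect the gains.

## III. Variational approximation

The Lagrangian density of Eq. (1) is $-\operatorname{Im}(\bar\psi\psi_t)-\frac12\sigma^2|\psi_s|^2+\frac12\beta|\psi|^4$. We insert $\psi=\psi_c[1+(u+iv)\cos qs]$ and average over $s$. The quadratic part is

$$
L_2=\tfrac12\psi_0^2\left[vu_t-uv_t-\tfrac12\sigma^2q^2(u^2+v^2)+2\beta\psi_0^2u^2\right].
$$

Its Euler–Lagrange equations coincide with the exact linearization of Eq. (1). Put

$$
S=\int_0^T\sigma^2dt,\qquad \tau=\frac1S\int_0^t\sigma^2dt',\qquad \lambda=\frac{Sq^2}{2},\qquad g(\tau)=\frac{S\psi_0^2\beta}{\sigma^2}.
$$

With primes denoting $d/d\tau$, the equations become

$$
u'=\lambda v,\qquad v'=(2g-\lambda)u. \tag{2}
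$$

For fixed $\sigma$ and $\psi_0$, choosing $\beta$ is the same as choosing a real function $g\in L^2(\mathbb R/\mathbb Z)$. We write $\langle\cdot\rangle$ for the average over a period and $\|\cdot\|$ for the $L^2$ norm, and set

$$
m=\langle g\rangle=\psi_0^2\int_0^T\beta\,dt,\qquad G(\tau)=\int_0^\tau(g-m)\,d\tau' .
$$

Let $\Delta(\lambda)$ be half the trace of the monodromy matrix of Eq. (2). Let $B(\lambda)$ and $D(\lambda)$ be its upper and lower off-diagonal entries. The gain per period, $\gamma(\lambda)$, is the logarithm of its spectral radius, so the growth rate in time is $\gamma/T$.

### A. Instability bands for time-dependent volatility and Landau coefficient

The functions $p_\pm=e^{\mp iG}(u\pm iv)$ satisfy the self-adjoint ZS system

$$
p_\pm'=\mp izp_\pm\pm i\varphi_\pm p_\mp,\qquad z=\lambda-m,\qquad \varphi_\pm=ge^{\mp2iG}. \tag{3}
$$

Since $G(0)=G(1)=0$, the following standard facts about periodic ZS systems with $L^2$ potentials apply [12–14,21].

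**(F1)** The zeros of $\Delta^2-1$ are real. Counted with multiplicity, they form a sequence $\dots\le b_{n-1}<a_n\le b_n<\dots$, $n\in\mathbb Z$. They depend continuously on $g$, and $a_n,b_n=m+\pi n+o(1)$ as $|n|\to\infty$. We have $(-1)^n\Delta>1$ on $(a_n,b_n)$ and $|\Delta|<1$ on $(b_{n-1},a_n)$. Each of $\partial_\lambda\Delta$, $B$ and $D$ has exactly one zero in each $[a_n,b_n]$, and it is simple.

**(F2)** The peak gains $h_n=\max_{[a_n,b_n]}\gamma$ are square summable. A branch $k=\kappa+i\gamma$ of $\arccos\Delta$ maps the upper half-plane conformally onto the comb

$$
\{\operatorname{Im}k>0\}\setminus\bigcup_n[\pi n,\pi n+ih_n].
$$

It extends continuously to the real axis, where $\kappa$ is nondecreasing and equals $\pi n$ on $[a_n,b_n]$.

**(F3)** The function $k(\lambda)-\lambda$ is bounded, and

$$
k(\lambda)=\lambda-m+\frac1\pi\int_{\mathbb R}\frac{\gamma(x)\,dx}{x-\lambda},\qquad \int_{\mathbb R}\gamma\,dx=\frac\pi2\|g\|^2 .
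$$

At $\lambda=0$ the monodromy matrix is $\left(\begin{smallmatrix}1&0\\2m&1\end{smallmatrix}\right)$, and variation of constants gives

$$
\Delta(\lambda)=1+m\lambda+O(\lambda^2). \tag{4}
$$

Deforming $g$ to zero shows that $0\in[a_0,b_0]$. Hence the bands $(a_n,b_n)$ with $n\ge1$ lie in $\lambda>0$. These are the parametric resonances. The bands with $n\le-1$ correspond to no real wave number. The band $n=0$ is the ordinary long-wave MI band $(0,b_0)$ when $m>0$. It is empty when $m=0$ and lies in $\lambda<0$ when $m<0$.

**Theorem.** *Fix $T$, $\psi_0$ and the volatility $\sigma(t)$. Let $(\eta_n)_{n\ge1}$ be any nonnegative square-summable sequence.*

*(a) For every real $m$ there is a Landau coefficient $\beta$ with $\psi_0^2\int_0^T\beta\,dt=m$ and $h_n=\eta_n$ for all $n\ge1$.*

*(b) For every $\eta_0>0$ there is a Landau coefficient with $m>0$ and $h_n=\eta_n$ for all $n\ge0$.*

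*(c) For every real $g\in L^2$, the norm $\|g\|$ is bounded by a constant depending only on upper bounds for $|m|$ and for $R=(\sum_{n\ge1}h_n^2)^{1/2}$.*

*In (a) and (b), $g$ can be taken even. If $N$ of the numbers $\eta_n$, $n\ge1$, are nonzero, there are at least $2^N$ even solutions.*

Together with (F2), this shows that the possible peak gains at real wave numbers are exactly the nonnegative square-summable sequences.

## IV. Gain estimates

In this section we prove part (c). The function $g$ need not be even, and $C$ denotes constants depending only on upper bounds for $|m|$ and $R$.

### A. A balance identity

We consider

$$
H(\lambda)=\frac{k(\lambda)^2}{\lambda}-\lambda+2m .
$$

Since $k(0)=0$, Eq. (4) gives $k^2=-2m\lambda+O(\lambda^2)$, so $H(0)=0$. By (F3), $H$ is bounded in the upper half-plane and

$$
H(iy)=\frac{iV}{y}+o(1/y)\quad (y\to\infty),\qquad V=\|g-m\|^2 .
$$

On the real axis $\operatorname{Im}H=2\kappa\gamma/\lambda\ge0$. The Herglotz representation therefore gives

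$$
H(\lambda)=\int_{\mathbb R}\frac{\rho(x)\,dx}{x-\lambda},\qquad \rho(x)=\frac{2\kappa(x)\gamma(x)}{\pi x}\ge0,\qquad \int_{\mathbb R}\rho\,dx=V. \tag{5}
$$

The density $\rho$ vanishes on $(b_{-1},a_1)$, which contains $0$. We write $H_\pm$ and $V_\pm$ for the contributions of $\pm x>0$ to the two integrals. The equality $H(0)=0$ becomes

$$
Q:=\int_0^\infty\frac{\rho(x)}{x}\,dx=\int_{-\infty}^0\frac{\rho(x)}{|x|}\,dx. \tag{6}
$$

In particular $|H(iy)|\le2Q$ for all $y>0$. Since $\int_0^\infty x(x^2+y^2)^{-1}dy=\frac\pi2\operatorname{sgn}x$, we also have

$$
V=2V_+-\frac2\pi\int_0^\infty\operatorname{Re}H(iy)\,dy. \tag{7}
$$

We shall bound the two terms of Eq. (7).

### B. The bands at real wave numbers

We first show that

$$
\log(b_n/a_n)\le 2h_n/n\qquad(n\ge1). \tag{8}
$$

Assume $h_n>0$. Let $\lambda(k)$ be the inverse of the comb map, and put $U=\arg\lambda(k)$. This function is harmonic, takes values in $(0,\pi)$, and vanishes on the part of the boundary of the comb where $\operatorname{Re}k>0$.

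Put $\theta=h_n/(2n)$ and

$$
\xi(k)=\frac{\sqrt{\cos^2(k/2n)+\sinh^2\theta}}{\cosh\theta}.
$$

With the appropriate branch, $\xi$ maps the half-strip $0<\operatorname{Re}k<2\pi n$, $\operatorname{Im}k>0$, with the $n$th slit removed, onto the upper half-plane. The base and the slit go to $[-1,1]$, and the slit goes to $[-\tanh\theta,\tanh\theta]$.

The bounded harmonic function $\Omega=\operatorname{Im}\log\frac{1+\xi}{1-\xi}$ vanishes on the base and the slit, and equals $\pi$ on the vertical sides. The maximum principle gives $U\le\Omega$ in the intersection of the half-strip with the comb. Both functions vanish on the slit, so their inward normal derivatives there satisfy the same inequality.

We integrate along both sides of the slit and use the Cauchy–Riemann equations. The increment of $\log\lambda$ is then at most that of $\log\frac{1+\xi}{1-\xi}$, which is $4\theta$. This proves Eq. (8), and it follows that

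$$
\int_{a_n}^{b_n}\rho\,dx\le2nh_n\log\frac{b_n}{a_n}\le4h_n^2,\qquad V_+\le4R^2. \tag{9}
$$

Next we bound $a_1$ from below. On $(b_n,a_{n+1})$ the function $\kappa^2/\lambda=\lambda-2m+H$ is increasing, by Eq. (5). Thus $a_{n+1}/b_n\le(n+1)^2/n^2$ for $n\ge1$. Combining this with Eq. (8),

$$
\frac{a_N}{a_1}\le N^2\exp\Big(2\sum_{n\ge1}\frac{h_n}{n}\Big)\le N^2e^{3R}. \tag{10}
$$

By Eq. (9) and Kolmogorov's weak $(1,1)$ inequality for the Hilbert transform, there is a point $\lambda_0\in[1,2]$ where $\operatorname{Re}H_+\le c_0R^2$. Here $c_0$ is an absolute constant. Since $H_-\le0$ on the positive axis,

$$
\kappa(\lambda_0)^2-\gamma(\lambda_0)^2\le\lambda_0\,(2-2m+c_0R^2). \tag{11}
$$

Either $\kappa(\lambda_0)=0$ or $\gamma(\lambda_0)\le R$. In both cases $\kappa(1)\le\kappa(\lambda_0)\le C$. We take $N$ to be the least positive integer with $\pi N>C$. Then $a_N>1$, and Eq. (10) gives $1/a_1\le C$. Therefore

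$$
Q\le V_+/a_1\le C. \tag{12}
$$

Equation (11) also bounds the mean from above, because $\gamma(\lambda_0)\le\max(h_0,R)$:

$$
2m\le2+(c_0+1)R^2+h_0^2. \tag{13}
$$

### C. The Riccati equation

Let $\lambda=iy$ with $y>0$, and let $(u,v)$ be the Floquet solution with multiplier $e^{-ik}$. It decays as $\tau\to-\infty$. Equation (2) gives

$$
\big(\operatorname{Im}u\bar v\big)'=y(|u|^2+|v|^2),
$$

so $\operatorname{Im}u\bar v>0$. Hence $Z=-v/u=X+iY$ is continuous and periodic, $Y>0$, and

$$
Z'=\lambda(1+Z^2)-2g,\qquad Y'=y(1+X^2-Y^2). \tag{14}
$$

The second equation does not contain $g$. This is where we use that the ZS potential has the special form in Eq. (3).

From $u'/u=-\lambda Z$ we get $k(iy)=y\langle Z\rangle$. A possible additive multiple of $2\pi$ vanishes by continuity from $g=0$. Averaging the first equation in (14) then gives

$$
H(iy)=iy\big(\langle Z^2\rangle-\langle Z\rangle^2\big),\qquad
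\operatorname{Re}H(iy)=-2y\big(\langle XY\rangle-\langle X\rangle\langle Y\rangle\big). \tag{15}
$$

Put

$$
P=\frac{X^2+(Y-1)^2}{2Y},\qquad E(y)=\operatorname{Im}k(iy)-y .
$$

Equation (14) gives $(\log Y)'=2y(P+1-Y)$, and therefore

$$
\langle P\rangle=\langle Y-1\rangle=E/y. \tag{16}
$$

At a minimum of $Y$ we have $Y^2=1+X^2$, so $Y\ge1$ everywhere. Moreover $(\log Y)'\le2yP-2y\log Y$. Integrating this inequality and using periodicity,

$$
0\le\log Y\le\frac{2y\langle P\rangle}{1-e^{-2y}}\le3E\qquad(y\ge1). \tag{17}
$$

To estimate $E$, let $\delta=k(iy)-iy$. Then $\delta\,(k+iy)=iy(H-2m)$ and $|k+iy|\ge y$. Hence $|\delta|\le2Q+2|m|\le C$. The same identity can be written as $2\delta=H-2m-\delta^2/(iy)$. Taking imaginary parts,

$$
E\le C,\qquad E\le CJ,\qquad\text{where } J(y)=\operatorname{Im}H(iy)+1/y .
$$

For $y\ge1$, Eq. (17) now gives $Y\le C$ and $Y-1\le CE$. By Eq. (16),

$$
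\langle X^2\rangle\le CE/y,\qquad \langle(Y-1)^2\rangle\le CE^2/y .
$$

Applying the Cauchy–Schwarz inequality in Eq. (15), we obtain

$$
|\operatorname{Re}H(iy)|\le C\,J(y)^{3/2}\qquad(y\ge1). \tag{18}
$$

### D. The bands on the negative axis

Suppose that $|\operatorname{Re}H(iy)|\le KJ(y)$ for $y\ge y_0\ge1$. Let $\alpha\in(0,1)$ satisfy $\tan(\pi\alpha/2)\ge2K$. We claim that

$$
J(y)\le C'y^{\alpha-1}\qquad(y\ge1), \tag{19}
$$

where $C'$ depends only on $K$, $y_0$, $\alpha$ and the bounds for $|m|$ and $R$.

Since $|H_+(iy)|\le V_+/y$, the hypothesis gives

$$
-\operatorname{Re}H_-(iy)\le K\operatorname{Im}H_-(iy)+C'/y\qquad(y\ge y_0).
$$

For $y<y_0$, the left side is at most $Q$ by Eq. (6). We multiply by $y^{-\alpha}$ and integrate over $y>0$, using

$$
\int_0^\infty\frac{|x|\,y^{-\alpha}\,dy}{x^2+y^2}=\frac{\pi|x|^{-\alpha}}{2\cos(\pi\alpha/2)},\qquad
\int_0^\infty\frac{y^{1-\alpha}\,dy}{x^2+y^2}=\frac{\pi|x|^{-\alpha}}{2\sin(\pi\alpha/2)} .
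$$

Both sides are finite, because $\rho$ is integrable and vanishes near $0$. By the choice of $\alpha$, the term containing $K$ is at most half of the left side. Thus

$$
\int_{-\infty}^0\rho(x)|x|^{-\alpha}dx\le C' .
$$

Equation (19) follows from $y/(x^2+y^2)\le y^{\alpha-1}|x|^{-\alpha}$.

We apply the claim twice. Since $J\le2Q+1$ for $y\ge1$, Eq. (18) gives the hypothesis with $y_0=1$ and $K=C$. Hence $J$ decays like some negative power of $y$, with constants depending only on the bounds for $|m|$ and $R$. Equation (18) then gives the hypothesis with $K=\frac12\tan(\pi/8)$ and some $y_0\le C$. We may now take $\alpha=1/4$, so that $J\le Cy^{-3/4}$. A final use of Eq. (18) yields

$$
|\operatorname{Re}H(iy)|\le C\min(1,y^{-9/8})\qquad(y>0). \tag{20}
$$

Equations (7), (9) and (20) give $V\le C$. This proves part (c).

## V. Prescribed gains

We now restrict $g$ to the Hilbert space $\mathcal E$ of real even functions in $L^2(\mathbb R/\mathbb Z)$. The symmetry $(u,v)(\tau)\mapsto(u,-v)(-\tau)$ makes the diagonal entries of the monodromy matrix equal, so

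$$
\Delta^2-1=BD .
$$

Let $\mu_n$ and $\nu_n$ be the zeros of $B$ and $D$ in $[a_n,b_n]$. They are the endpoints of this interval. We define the signed gains and the gain map by

$$
\tilde h_n=\operatorname{sgn}(\nu_n-\mu_n)\,h_n,\qquad
\Phi(g)=(m,\tilde h_1,\tilde h_2,\dots)\in\ell^2 .
$$

Since $\mu_0=0$, Eq. (4) shows that $\tilde h_0$ has the sign of $m$.

### A. Smoothness of the gain map

Put $d=(\nu_n-\mu_n)/2$ and write $BD=(\lambda-\mu_n)(\nu_n-\lambda)\,w(\lambda)$. By (F1), $w>0$ on $[a_n,b_n]$.

Let $\lambda_n$ be the critical point of $\Delta$ in this interval. Put $x=\lambda_n-(\mu_n+\nu_n)/2$ and $r=\partial_\lambda w/(2w)$, evaluated at $\lambda_n$. The critical point equation is $x=(d^2-x^2)r$. Squaring it and solving for $d^2-x^2\ge0$ gives

$$
\sinh\tilde h_n=d\left(\frac{2w(\lambda_n)}{1+\sqrt{1+4r^2d^2}}\right)^{1/2}. \tag{21}
$$

The zeros $\mu_n,\nu_n,\lambda_n$ are simple, so they depend analytically on $g$. Hence each $\tilde h_n$ is real analytic, including where the band closes.

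We also need estimates that are uniform in $n$. Fix $g\in\mathcal E$ and let $f$ range over complex even functions near $g$. Define $m$, $G$, $z$ and $\varphi_\pm$ from $f$ as before. In this subsection and the next, constants may depend on $g$. Put

$$
I_\pm(\tau,z)=\int_0^\tau\varphi_\pm(\tau')\, e^{\pm2iz\tau'}d\tau',\qquad
\varepsilon_n(f)=\sup_{|z-\pi n|\le1}\sum_\pm\big(|I_\pm(1,z)|+\|I_\pm(\cdot,z)\|\big).
$$

Expanding the exponential in powers of $z-\pi n$ and applying Bessel's inequality to each term gives

$$
\|(\varepsilon_n)\|_{\ell^2}\le C(\|\varphi_+\|+\|\varphi_-\|).
$$

Each $\varepsilon_n$ is a seminorm in $(\varphi_+,\varphi_-)$, and $\varphi_\pm$ are locally Lipschitz in $f$. Therefore

$$
\Big(\sum_{n>N}\varepsilon_n(f)^2\Big)^{1/2}\le t_N+C\|f-g\|,\qquad t_N\to0\ \text{ as }N\to\infty. \tag{22}
$$

In particular $\varepsilon_n$ is small for all large $n$, uniformly on a small ball around $g$.

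Write Eq. (3) as an integral equation for $e^{\pm iz\tau}p_\pm$ and iterate it, for $|z-\pi n|\le1$. Even orders contribute to the diagonal of the monodromy matrix, and odd orders to the off-diagonal entries.

In a term of order $j\ge2$, the innermost integration produces $I_\pm$. The Cauchy–Schwarz inequality then bounds the term by $C^j\varepsilon_n/(j-2)!$. For $j\ge3$ we also perform the outermost integration first. It produces $I_\pm(1,z)-I_\pm(\tau,z)$, and

$$
\sup_\tau|I_\pm|^2\le2\|I_\pm\|\,\|I_\pm'\|\le C\varepsilon_n .
$$

Such a term is therefore at most $C^j\varepsilon_n^{3/2}/(j-3)!$.

Thus the diagonal entries are $e^{\mp iz}+O(\varepsilon_n)$, and the off-diagonal entries are $\pm ie^{\mp iz}I_\pm(1,z)+O(\varepsilon_n^{3/2})$. Returning to $(u,v)$,

$$
\begin{gathered}
B=\sin z+O(\varepsilon_n),\qquad D=-\sin z+O(\varepsilon_n),\\
B+D=e^{-iz}I_+(1,z)+e^{iz}I_-(1,z)+O(\varepsilon_n^{3/2}).
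\end{gathered} \tag{23}
$$

For large $n$, Rouché's theorem and Cauchy's estimates show that $\mu_n,\nu_n,\lambda_n$ continue analytically to the complex ball and equal $m+\pi n+O(\varepsilon_n)$. The maximum principle on $|z-\pi n|\le1$ gives

$$
w=\frac{\sin^2z}{(z-\pi n)^2}+O(\varepsilon_n).
$$

Equation (21) therefore extends $\tilde h_n$ analytically, with $\tilde h_n=d+O(\varepsilon_n^2)$.

To find $d$, we evaluate $B+D$ at $\nu_n$ in two ways. First, it equals

$$
B(\nu_n)-B(\mu_n)=2(-1)^nd\,(1+O(\varepsilon_n)).
$$

Second, we use the last formula in Eq. (23). By Cauchy's estimate, replacing $z$ by $\pi n$ in its leading terms costs $O(\varepsilon_n^2)$. Comparing the two expressions,

$$
\tilde h_n(f)=F_n(f)+O(\varepsilon_n^{3/2}),\qquad F_n(f)=\int_0^1f\cos(2\pi n\tau-2G)\,d\tau. \tag{24}
$$

The coordinates of $\Phi$ are analytic on a common complex neighborhood of $g$, and $\Phi$ is bounded there in $\ell^2$. Hence $\Phi$ is real analytic.

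### B. The derivative of the gain map

Put $r_N=t_N+1/N$. By Eqs. (22) and (24), the sequence $(\tilde h_n-F_n)_{n>N}$ has $\ell^2$ norm $O(r_N^{3/2})$ on the complex ball of radius $r_N$ around $g$. By Cauchy's estimate, its derivative at $g$ has norm $O(r_N^{1/2})$, which tends to zero. So $d\Phi(g)$ differs from the derivative of $F=(F_n)_{n\ge0}$ by a compact operator.

In $dF(g)$, the term coming from the variation of $G$ is compact, because integration is compact from $L^2$ to the continuous functions. For the other term, write

$$
\delta g=\sum_{j\in\mathbb Z}c_{|j|}e^{2\pi ij\tau},\qquad e^{-2iG}=\sum_{l\in\mathbb Z}s_le^{-2\pi il\tau}.
$$

The coefficients $s_l$ are real because $G$ is odd. Then

$$
\int_0^1\delta g\,\cos(2\pi n\tau-2G)\,d\tau=\sum_{j\ge0}s_{n-j}c_j+\sum_{j\ge1}s_{n+j}c_j .
$$

The first sum is a Toeplitz operator whose symbol is continuous, nowhere zero and of winding number zero. It is therefore Fredholm of index zero. The second sum is a Hankel operator with continuous symbol, so it is compact [22]. Thus **$d\Phi(g)$ is Fredholm of index zero for every $g\in\mathcal E$.**

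Near $g=0$, Eq. (24) holds for all $n\ge0$, and it gives

$$
d\Phi(0)\,\delta g=\Big(\int_0^1\delta g\cos2\pi n\tau\,d\tau\Big)_{n\ge0}. \tag{25}
$$

This is an isomorphism from $\mathcal E$ onto $\ell^2$. As a check, take $\psi_0=1$, constant $\sigma$ and $\beta=2\alpha\cos2\omega t$. Equation (25) gives the peak growth rate $h_1/T=|\alpha|$ to first order, in agreement with the first resonance in [4].

### C. Properness of the gain map

Suppose that $\Phi(g_j)$ converges in $\ell^2$. By part (c), a subsequence of $g_j$ converges weakly to some $g\in\mathcal E$.

The Arzelà–Ascoli theorem, applied to the integral form of Eq. (2), shows that the fundamental matrices converge locally uniformly in $(\tau,\lambda)$. Hence $\gamma$ converges locally uniformly. By Hurwitz's theorem each $a_n$ and $b_n$ converges; the labels are fixed by $0\in[a_0,b_0]$.

Consequently $\int_{a_n}^{b_n}\rho\,dx$ converges for each $n\ge1$. By Eq. (9) and the convergence of $\Phi(g_j)$ in $\ell^2$, the sum of these integrals over $n>N$ is uniformly small for large $N$. Thus $V_+(g_j)\to V_+(g)$.

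For each $y>0$ the Floquet multipliers are distinct, so the functions $Z$ converge uniformly. By Eq. (15), $H(iy)$ converges as well. Equation (20) allows dominated convergence in Eq. (7), which gives $V(g_j)\to V(g)$. The means also converge, so $\|g_j\|\to\|g\|$ and $g_j\to g$ strongly. Thus **$\Phi$ is proper.**

### D. The degree of the gain map

We use the following theorem of Smale [16]. Let a smooth proper map between separable Hilbert spaces have a Fredholm derivative of index zero at every point. Then its regular values are dense, each regular value has finitely many preimages, and the parity of their number does not depend on the regular value.

If $\Phi(g)=0$, then $R=0$ and hence $Q=0$. Equation (6) forces $\rho=0$, so $V=0$ and $g=m=0$. By Eq. (25), zero is therefore a regular value with exactly one preimage.

It follows that every regular value has an odd number of preimages. The range of $\Phi$ is thus dense, and it is closed because $\Phi$ is proper. So **$\Phi$ maps $\mathcal E$ onto $\ell^2$.** Taking preimages of $(m,\pm\eta_1,\pm\eta_2,\dots)$ proves part (a). Different choices of sign for the nonzero entries give different solutions.

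For part (b), choose a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. Replace the first coordinate of $\Phi$ by

$$
\hat m=\chi(m)\,\tilde h_0+(1-\chi(m))\,m .
$$

This quantity is smooth and has the sign of $m$. The change alters the derivative by an operator of rank at most one, and it leaves Eq. (25) unchanged.

Bounds on $|\hat m|$ and $R$ bound $m$ from below, because $\hat m=m$ for $m\le-2$. They bound $m$ from above by Eq. (13), because $\hat m=h_0$ for $m>0$. The argument of Section V C therefore shows that the new map is proper. Its only zero is again $g=0$, so it is also onto. A preimage of $(\eta_0,\pm\eta_1,\pm\eta_2,\dots)$ has $m>0$ and $h_0=\eta_0$. This proves part (b) and completes the proof of the theorem. ∎

## VI. Conclusion

We have characterized the peak MI gains of the IOPM with periodic coefficients at arbitrary modulation strength. Square summability is the only restriction. Any set of resonance orders, finite or infinite, can be exactly the set of open resonances. For example, take $m<0$, where the unmodulated wave is stable. For any order $n$ and any $\eta>0$, some modulation with that mean opens the $n$th band with peak gain $\eta$ and leaves zero gain at every real wave number outside it. Since only Eq. (1) was used, the result also applies to optical fibers and condensates whose dispersion keeps one sign.

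The theorem concerns linear gains, and it prescribes the heights of the bands but not their positions. The coefficient $\beta$ that it produces is square integrable and may change sign, so we have not shown that varying the volatility alone suffices. We have also not proved uniqueness. For a dense set of signed data the number of even solutions is finite and odd, and we leave open whether it is always one.
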